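# A short proof of the sparse bounds for Grushin pseudo-multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagchi, Basak, Garg and Ghosh proved a weak type (1,1) bound and two pointwise sparse bounds for pseudo-multipliers of Grushin operators. We give one short proof of all three. It uses no Gaussian heat kernel bounds, no weighted Plancherel estimates and no dyadic decomposition of the symbol. Instead, finite propagation speed shows that away from the support of the input the operator acts as a smoothing operator, and an elementary Sobolev embedding does the rest. The proof also removes all hypotheses on mixed derivatives of the symbol and includes the endpoint $\delta=1$.

## 1. Introduction

Write $x=(x',x'')\in\mathbb R^n=\mathbb R^{n_1}\times\mathbb R^{n_2}$ and fix an integer $\kappa\ge1$. The Grushin operator is the non-negative self-adjoint operator
$$G=-\Delta_{x'}-W(x')\Delta_{x''},\qquad W(x')=|x'|^{2\kappa}\ \text{ or }\ W(x')=\sum_j (x_j')^{2\kappa}.$$
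Its homogeneous dimension is $Q=n_1+(1+\kappa)n_2$. Let $X$ be the gradient formed by the vector fields $\partial_{x'_j}$ and $(x')^\beta\partial_{x''_k}$, $|\beta|=\kappa$. Balls $B(x,t)$ refer to the control distance $d$ of $G$, and $V(x,t)=|B(x,t)|$.

For a bounded Borel function $m$ on $\mathbb R^n\times[0,\infty)$, the pseudo-multiplier $T=m(x,G)$ is defined by
$$Tf(x)=\big(m_x(G)f\big)(x),\qquad m_x=m(x,\cdot),\quad f\in C_c^\infty .$$
The function $m_x(G)f$ is continuous (see Section 3), so it can be evaluated at $x$. Expanding $m_x(G)$ in eigenfunctions gives the defining formula of [1].

A *cube* is a member of one of a fixed finite family of adjacent dyadic systems on $(\mathbb R^n,d)$, as in [12, Proposition 2.1]; see Section 6 on this convention. A family $\mathcal S$ of cubes is *sparse* if there are pairwise disjoint sets $E_P\subset P$, $P\in\mathcal S$, with $|E_P|\ge c|P|$, where $c>0$ is a fixed constant. Put
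$$\langle f\rangle_{r,P}=\Big(\frac1{|P|}\int_P|f|^r\Big)^{1/r},\qquad M_rf(x)=\sup_{B\ni x}\langle f\rangle_{r,B}.$$

**Theorem.** *Let $r\in\{1,2\}$ and $s=\lfloor Q/r\rfloor+1$. Suppose that $T=m(x,G)$ is bounded on $L^2$ and that*
$$|\partial_\eta^l m(x,\eta)|\lesssim(1+\eta)^{-l},\qquad 0\le l\le s.\tag{H1}$$

*(a) If $r=1$, then $T$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p<2$.*

*(b) Suppose also that, for some $\gamma\in(0,1]$,*
$$|m(x,\eta)-m(z,\eta)|\lesssim\big(d(x,z)\sqrt{1+\eta}\,\big)^{\gamma}.\tag{H2}$$
*Then for every compactly supported $f\in L^r$ there is a sparse family $\mathcal S$ such that*
$$|Tf|\le C\sum_{P\in\mathcal S}\langle f\rangle_{r,P}\,\mathbf 1_P\quad\text{a.e.},\tag{1}$$
*with $C$ independent of $f$.*

By [12, Proposition 4.1], (1) gives $\|T\|_{L^p(w)\to L^p(w)}\lesssim[w]_{A_{p/r}}^{\max\{1,1/(p-r)\}}$ for $r<p<\infty$ and $w\in A_{p/r}$.

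### Previous results

The main results of Bagchi, Basak, Garg and Ghosh [1] follow earlier work on Hermite pseudo-multipliers [3]. Their Theorem 1.3 is part (a). Their Theorems 1.4 ($r=2$) and 1.5 ($r=1$) are part (b) for bounded $f$, with (H2) replaced by
$$|X_x\partial_\eta^lm(x,\eta)|\lesssim(1+\eta)^{-l+\delta/2}\quad\text{for } 0\le l\le s-1,\qquad\text{where }0\le\delta<1.\tag{2}$$
By the mean value inequality (4) below, the case $l=0$ of (2) already implies (H2) with $\gamma=1$, even when $\delta=1$. So the Theorem contains all three results.

To our knowledge the proof in [1] is the only one in the literature; the sequel [2] treats other symbol classes. That proof starts from Gaussian bounds for the heat kernel and its gradients, the latter transferred from a nilpotent group, and from bounds for Riesz transforms. It passes to complex time and interpolates, following [5, 8], to get weighted $L^2$ and $L^\infty$ estimates for the kernels of the dyadic pieces of $m$ and for their gradients. It then sums over frequencies and annuli in several geometric cases. Finally it applies two general theorems, (C) and (D) below.

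### What is new

We keep (C) and (D) and replace everything before them by the identity
$$Tf(x)=\langle A_x\tilde f,k_x\rangle\qquad\text{when } d(x,\operatorname{supp}f)>R.$$
Here $\tilde f$ is $f$ or a smoothing of $f$, $A_x$ is a bounded function of $G$, and $k_x\in L^2$ represents evaluation at $x$ in a Sobolev space. Both $A_x$ and $k_x$ are Hölder continuous in $x$ at scale $R$. For $A_x$ this comes from Taylor's formula in one variable, and for $k_x$ from interior elliptic regularity. The hypotheses of (C) and (D) then follow from the Cauchy–Schwarz inequality.

Besides weakening (2) to (H2), the argument covers odd $Q$ with $\delta\ge\frac12$ when $r=2$. That case is stated in [1], but the proof written there obtains decay exponents below $\lfloor Q/2\rfloor+1-\delta$ and needs one above $Q/2$.

The idea of discarding the band-limited part of a multiplier and factoring the remainder through a power of the resolvent is taken from Cheeger–Gromov–Taylor [6], Sikora–Wright [15] and Sikora [14]. We apply it to the whole symbol, frozen at $x$, and obtain the regularity in $x$ from a geometric mean of two scalar bounds.

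## 2. Standard facts

Apart from textbook analysis, the proof uses four facts. None of them concerns multipliers.

**(A) Geometry** ([13, Proposition 5.1], [10]). The metric $d$ induces the Euclidean topology, its balls are relatively compact, and
$$V(x,t)\approx t^n(t+|x'|)^{\kappa n_2}.\tag{3}$$
Hence $V(x,at)\lesssim a^QV(x,t)$ for $a\ge1$, and $V(x,t)\approx V(y,t)$ when $d(x,y)\lesssim t$. Since $d(x,z)$ is the infimum of the lengths of horizontal curves from $x$ to $z$, integration along such a curve gives
$$|u(x)-u(z)|\lesssim d(x,z)\sup_{B(x,2d(x,z))}|Xu|.\tag{4}$$

**(B) Finite propagation speed** ([13, Proposition 4.1]). For $f\in L^2$, the function $\cos(t\sqrt G)f$ vanishes a.e. on $\{x:d(x,\operatorname{supp}f)>|t|\}$.

**(C) The Calderón–Zygmund theorem** ([7, Chapter III], [16, Chapter I, §5]). Let $T$ be bounded on $L^2$. Suppose that $Tf(x)=\int K(x,y)f(y)\,dy$ for all compactly supported $f\in L^2$ and a.e. $x\notin\operatorname{supp}f$, and that
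$$\sup_{y\ne z}\int_{d(x,y)\ge4d(y,z)}|K(x,y)-K(x,z)|\,dx<\infty .$$
Then $T$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p<2$.

**(D) The sparse domination principle** (Lerner–Ombrosi [11]; in this setting, Lorist [12, Theorem 1.1]). There is $\alpha_0$, depending only on the space, with the following property. Let $\alpha\ge\alpha_0$ and $1\le r<\infty$, let $T$ be linear, and put
$$\mathcal M^\#f(y)=\sup_{B\ni y}\ \operatorname*{ess\,sup}_{x,z\in B}\big|T(f\mathbf 1_{(\alpha B)^c})(x)-T(f\mathbf 1_{(\alpha B)^c})(z)\big|.$$
If $T$ and $\mathcal M^\#$ are of weak type $(r,r)$, then every compactly supported $f\in L^r$ satisfies (1) for some sparse family $\mathcal S$.

Implicit constants below never depend on points, radii or the functions $f,g$.

## 3. A Sobolev embedding

**Lemma 1.** *For $g\in L^2$ and $t>0$, the function $u_t=e^{-t^2G}g$ is $C^1$, and*
$$|u_t(x)|+t|Xu_t(x)|\lesssim V(x,t)^{-1/2}\|g\|_2 .$$

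*Proof.* The dilations $x\mapsto(tx',t^{1+\kappa}x'')$ have Jacobian $t^Q$, and $X$ and $G$ are homogeneous of degrees 1 and 2 under them. By (3) we may therefore take $t=1$. Write $u=u_1$, fix $x$, and put
$$L=G-\chi\Delta_{x''},$$
where the constant $\chi$ is $1$ if $|x'|<2$ and $0$ otherwise.

The Fourier transform in $x''$ turns $G$ into $-\Delta_{x'}+|\lambda|^2W$. By scaling, this operator has an orthonormal eigenbasis with eigenvalues $\mu=|\lambda|^{2/(1+\kappa)}\nu_k$, where $0<\nu_0\le\nu_1\le\cdots$ are the eigenvalues of $-\Delta_{x'}+W$. In this representation $L^je^{-G}$ is multiplication by $(\mu+\chi|\lambda|^2)^je^{-\mu}$. This is bounded, because $|\lambda|^2\le(\mu/\nu_0)^{1+\kappa}$. Thus $\|L^ju\|_2\lesssim_j\|g\|_2$.

Let $a=1+|x'|$ and $v(w)=u(x'+w',x''+a^\kappa w'')$. In the variable $w$, the operator $L$ becomes
$$\tilde L=-\Delta_{w'}-b(w')\Delta_{w''},\qquad b(w')=W\Big(\frac{x'+w'}a\Big)+\chi a^{-2\kappa}.$$
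On $U=\{|w|<1\}$, the function $b$ and each of its derivatives are bounded uniformly in $x$. Also $b\gtrsim1$ on $U$: if $|x'|\ge2$ then $|x'+w'|\ge a/3$, and otherwise $\chi a^{-2\kappa}\ge3^{-2\kappa}$. So $\tilde L$ is elliptic on $U$, uniformly in $x$. The Euclidean Sobolev embedding and $n$ applications of interior elliptic regularity show that $v$ is $C^1$ near $0$, with
$$|v(0)|+|\nabla v(0)|\lesssim\|v\|_{H^{2n}(\frac12U)}\lesssim\sum_{j=0}^n\|\tilde L^jv\|_{L^2(U)}\le a^{-\kappa n_2/2}\sum_{j=0}^n\|L^ju\|_2 .$$
Finally, $u(x)=v(0)$, $|Xu(x)|\lesssim|\nabla v(0)|$ and $a^{\kappa n_2}\approx V(x,1)$. ∎

For $R>0$ put
$$J=(1+R^2G)^{-\sigma/2},\qquad\sigma=\frac Q2+\frac14 .$$
We suppress the dependence on $R$ of $J$ and of the objects $k_x$, $E_x$, $A_x$, $\tilde f$ defined below.

The next lemma is an embedding of Morrey type, proved by subordination as in [14, Theorem 1]. Related embeddings appear in [2, 9].

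**Lemma 2.** *There are $k_x\in L^2$, $x\in\mathbb R^n$, such that $x\mapsto\langle g,k_x\rangle$ is a continuous representative of $Jg$ for every $g\in L^2$. For all $x,z$ with $d(x,z)\le R$,*
$$\|k_x\|_2\lesssim V(x,R)^{-1/2},\qquad\|k_x-k_z\|_2\lesssim\Big(\frac{d(x,z)}R\Big)^{1/8}V(x,R)^{-1/2}.\tag{5}$$

*Proof.* Let $\|g\|_2=1$. By the spectral theorem, $Jg$ is represented by
$$Jg(x)=\frac2{\Gamma(\sigma/2)}\int_0^\infty e^{-t^2}t^\sigma\,u_{tR}(x)\,\frac{dt}t.\tag{6}$$
By Lemma 1 and (A), on $B(x,2R)$ we have
$$|u_{tR}|+tR\,|Xu_{tR}|\lesssim(1+t^{-Q/2})V(x,R)^{-1/2}.$$
By (4) and the inequality $\min\{1,a\}\le a^{1/8}$, it follows that for $d(x,z)\le R$,
$$|u_{tR}(x)-u_{tR}(z)|\lesssim\Big(\frac{d(x,z)}{tR}\Big)^{1/8}(1+t^{-Q/2})V(x,R)^{-1/2}.$$
Insert these bounds in (6). The integrals converge because $\sigma>\frac Q2+\frac18$. So $|Jg(x)|$ and $|Jg(x)-Jg(z)|$ are bounded by the two right-hand sides in (5). The Riesz representation theorem, applied to $g\mapsto Jg(x)$, gives $k_x$. ∎

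We note two consequences. First, if $f\in C_c^\infty$ and $F$ is bounded, then $F(\sqrt G)f=JF(\sqrt G)J^{-1}f$ is continuous. Second, for compactly supported $f\in L^2$,
$$Jf=\int f(y)\,k_y\,dy\qquad\text{in }L^2,\tag{7}$$
since $\langle Jf,g\rangle=\langle f,Jg\rangle=\int f(y)\langle k_y,g\rangle\,dy$ for all $g\in L^2$.

## 4. The operator away from the support

Assume (H1) from now on. Fix an even Schwartz function $\phi$ on $\mathbb R$ whose Fourier transform $\hat\phi(t)=\int\phi(\xi)e^{-it\xi}d\xi$ is supported in $[-1,1]$ and equals $1$ near $0$. Then $\int p\,\phi=p(0)$ for every polynomial $p$. Put
$$\phi_R(\xi)=R\phi(R\xi),\qquad F_x(\xi)=m(x,\xi^2),\qquad E_x=F_x-F_x*\phi_R .$$
The first estimate below is a form of Jackson's classical approximation theorem.

**Lemma 3.** *Write $\rho=R(1+|\xi|)$. Then*
$$|E_x(\xi)|\lesssim(1+\rho)^{-s}.$$
*If (H2) holds, then with $\varepsilon=\gamma/(4s+4)\le\frac18$,*
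$$|E_x(\xi)-E_z(\xi)|\lesssim\Big(\frac{d(x,z)}R\Big)^{\varepsilon}(1+\rho)^{-s+1/4}.$$

*Proof.* The chain rule and (H1) give $|F_x^{(l)}(\xi)|\lesssim(1+|\xi|)^{-l}$ for $l\le s$. Fix $\xi$ and let $\psi(\tau)=F_x(\xi-\tau/R)$. Then $|\psi^{(l)}(\tau)|\lesssim\rho^{-l}$ for $|\tau|\le\rho/2$ and $l\le s$. If $p$ is the Taylor polynomial of $\psi$ at $0$ of degree $s-1$, then
$$|\psi(\tau)-p(\tau)|\lesssim(|\tau|/\rho)^s\qquad\text{for all }\tau\in\mathbb R .$$
For $|\tau|\le\rho/2$ this is Taylor's formula. For $|\tau|>\rho/2$ it holds because $|\psi(\tau)|+|p(\tau)|\lesssim\sum_{l=0}^{s-1}(|\tau|/\rho)^l$. Hence
$$|E_x(\xi)|=\Big|\int(p-\psi)\phi\Big|\lesssim\rho^{-s}.$$
Since also $|E_x|\lesssim1$, the first estimate follows.

Let $h=d(x,z)$. By (H2), $|(F_x-F_z)(\xi-\tau/R)|\lesssim(h/R)^\gamma(\rho+|\tau|)^\gamma$ for all $\tau$. Therefore
$$|E_x(\xi)-E_z(\xi)|\lesssim(h/R)^\gamma(1+\rho).$$
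By the first estimate, the same difference is $\lesssim(1+\rho)^{-s}$. Take the geometric mean of these two bounds with weights $\theta=1/(4s+4)$ and $1-\theta$. The exponent of $1+\rho$ becomes $\theta-(1-\theta)s=-s+\frac14$. ∎

Define
$$A_x=J^{-2/r}E_x(\sqrt G),\qquad\tilde f=\begin{cases}f,&r=2,\\ Jf,&r=1,\end{cases}$$
so that $E_x(\sqrt G)f=JA_x\tilde f$. The operator $A_x$ is the function $(1+R^2\xi^2)^{\sigma/r}E_x(\xi)$ of $\sqrt G$, and $(1+R^2\xi^2)^{\sigma/r}\le(1+\rho)^{2\sigma/r}$. Since $Q$ is an integer, for both values of $r$ we have
$$\frac{2\sigma}r=\frac Qr+\frac1{2r}\le s-\frac14 .$$
Lemma 3 and the spectral theorem therefore give
$$\|A_x\|_{2\to2}\lesssim1\qquad\text{and, under (H2),}\qquad\|A_x-A_z\|_{2\to2}\lesssim\Big(\frac{d(x,z)}R\Big)^\varepsilon.\tag{8}$$

**Lemma 4.** *Let $f\in L^2$ have compact support, and let $\Omega=\{x:d(x,\operatorname{supp}f)>R\}$. Then*
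$$Tf(x)=\langle A_x\tilde f,k_x\rangle\tag{9}$$
*for a.e. $x\in\Omega$. If $f\in C_c^\infty$, this holds for every $x\in\Omega$.*

*Proof.* Let $f\in C_c^\infty$. We claim that $(F*\phi_R)(\sqrt G)f$ vanishes on $\Omega$ for every bounded even $F$.

If $F$ has compact support, then $H=F*\phi_R$ is an even Schwartz function and $\hat H$ is supported in $[-R,R]$. By (B),
$$H(\sqrt G)f=\frac1{2\pi}\int_{-R}^R\hat H(t)\cos(t\sqrt G)f\,dt=0\quad\text{a.e. on }\Omega .$$
For general $F$, the functions $(F\mathbf 1_{[-N,N]})*\phi_R$ converge to $F*\phi_R$ boundedly and pointwise, so the corresponding operators converge strongly. Thus $(F*\phi_R)(\sqrt G)f=0$ a.e. on the open set $\Omega$. This function is continuous, so it vanishes at every point of $\Omega$.

Now fix $x\in\Omega$ and apply the claim to $F=F_x$:
$$Tf(x)=\big(F_x(\sqrt G)f\big)(x)=\big(E_x(\sqrt G)f\big)(x)=(JA_x\tilde f)(x)=\langle A_x\tilde f,k_x\rangle .$$

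For general $f$, choose mollifications $f_N\to f$ in $L^2$ with $Tf_N\to Tf$ a.e. Each $x\in\Omega$ satisfies $d(x,\operatorname{supp}f_N)>R$ for large $N$, and the right-hand side of (9) is continuous in $f\in L^2$. So (9) passes to the limit. ∎

## 5. Proof of the Theorem

### Part (a)

Here $r=1$. For $x\ne y$, choose any $R<d(x,y)$ and put
$$K(x,y)=\langle A_xk_y,k_x\rangle .$$
For fixed $R$ this expression is measurable in $x$ and continuous in $y$. By (7) and (9), its integral against any $f\in C_c^\infty(\{y:d(x,y)>R\})$ equals $Tf(x)$. Hence $K(x,y)$ does not depend on the choice of $R$. Applying (7) and (9) with $R=1,\frac12,\frac13,\dots$ shows that $K$ represents $T$ as required in (C).

Suppose $d(x,y)\ge4d(y,z)>0$, and take $R=d(x,y)/2$. Then $d(x,z)>R$ and $d(y,z)\le R$. By (5), (8) and (A),
$$|K(x,y)-K(x,z)|=|\langle A_x(k_y-k_z),k_x\rangle|\lesssim\Big(\frac{d(y,z)}{d(x,y)}\Big)^{1/8}\frac1{V(y,d(x,y))}.$$
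By doubling, the integral of this over $\{x:2^j\le d(x,y)/d(y,z)<2^{j+1}\}$ is $\lesssim2^{-j/8}$. Sum over $j\ge2$ and apply (C). ∎

### Part (b)

The operator $T$ is of weak type $(r,r)$, by assumption if $r=2$ and by (a) if $r=1$. So is $M_r$. Fix $\alpha=2^{j_0}\ge\alpha_0$ with an integer $j_0\ge2$. By (D), it suffices to prove
$$\mathcal M^\#f\lesssim M_rf,\qquad f\in L^r.\tag{10}$$

First let $f\in L^2$, and let $B$ be a ball of radius $t$. For $j\ge j_0$ put
$$B_j=2^{j+1}B,\qquad f_j=f\mathbf 1_{B_j\setminus2^jB},\qquad R=2^{j-1}t .$$
For $x,z\in B$ we have $d(x,\operatorname{supp}f_j)>R$ and $d(x,z)\le2^{2-j}R\le R$. Also $V(y,R)\approx|B_j|$ for all $y\in B_j$. Moreover,
$$\|\tilde f_j\|_2\lesssim|B_j|^{1/2}\langle f\rangle_{r,B_j}.$$
This is trivial for $r=2$, and for $r=1$ it follows from (7) and (5). By (9), (8) and (5), for a.e. $x,z\in B$,
$$\begin{aligned}|Tf_j(x)-Tf_j(z)|&\le\big(\|A_x-A_z\|_{2\to2}\|k_x\|_2+\|A_z\|_{2\to2}\|k_x-k_z\|_2\big)\|\tilde f_j\|_2\\&\lesssim2^{-j\varepsilon}\langle f\rangle_{r,B_j}\le2^{-j\varepsilon}\inf_BM_rf .\end{aligned}$$
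Since $T(f\mathbf 1_{(\alpha B)^c})=\sum_{j\ge j_0}Tf_j$ in $L^2$, summing over $j$ gives
$$\operatorname*{ess\,sup}_{x,z\in B}\big|T(f\mathbf 1_{(\alpha B)^c})(x)-T(f\mathbf 1_{(\alpha B)^c})(z)\big|\lesssim\inf_BM_rf.\tag{11}$$

If $r=1$ and $f\in L^1$, apply (11) to $f\mathbf 1_{\{|f|\le N\}}\in L^2$ and let $N\to\infty$. By (a), the images under $T$ converge in measure, hence a.e. along a subsequence, so (11) holds for $f$ too. This proves (10) and the Theorem. ∎

## 6. A remark on the meaning of "cube"

In [1], principle (D) and the resulting theorems are written with a single dyadic system. What (D) provides, both there and here, is a family of cubes from finitely many adjacent systems. The statements of [1] should be read in this sense, because (1) is false for every single fixed system.

To see this, take $T=e^{-G}$. It satisfies all the hypotheses, and its kernel is $\gtrsim V(x,1)^{-1}$ for $d(x,y)\le4$ [4]. Let $P$ be a cube of large side length $\ell$. Consider the set of points $y$ for which $P$ fills at least half of $B(y,1)$, and the set for which it fills at most half. These sets are non-empty and cover the connected space $\mathbb R^n$, so their closures share a point $y_0$. The ball $B=B(y_0,2)$ then satisfies $|B\cap P|\approx|B\setminus P|\approx|B|$.

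For $f=\mathbf 1_{B\cap P}$ we have $Tf\gtrsim1$ on $B\setminus P$. On that set, the only cubes of the same system that can contribute to (1) are the ancestors of $P$. By (3), their total contribution is $O(\ell^{-n/r})$, which tends to $0$ as $\ell\to\infty$.
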